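\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{eg}[defn]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\conv}{conv}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\numberwithin{equation}{section}

\begin{document}
\title{$M$-ideals of compact operators without the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every compact operator between Banach spaces factors, with compact factors, through a subspace $X$ of $c_0$ for which $\cK(X)$ is an $M$-ideal in $\cB(X)$, and also through a reflexive space with the same property. Consequently $\cK(X)$ can be an $M$-ideal in $\cB(X)$ although $X$ fails the approximation property. We find such spaces in $c_0$ and in every $\ell_p$ with $1<p<\infty$, $p\neq2$. More generally, every Banach space which contains $\ell_p^n$'s uniformly for some $p\ne2$ has a subspace with the metric compact approximation property and without the approximation property.
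\end{abstract}
\maketitle

\section{Introduction}

The main general method for proving that every operator on a Banach space has a nearest compact operator is to show that the compact operators form an $M$-ideal. In the classical examples the nearest operator is then assembled from finite rank truncations. This article examines whether an $M$-ideal of compact operators always comes from finite rank approximation. We show that it does not, and that the spaces with this $M$-ideal property are rich enough to factor every compact operator.

Scalars may be real or complex. Operators are bounded and linear, and subspaces of Banach spaces are closed. We write $\cB(X)$ and $\cK(X)$ for the bounded and the compact operators on $X$, and SOT for the strong operator topology. An operator is \emph{approximable} if it is a norm limit of finite rank operators. The $\ell_p$-sum of Banach spaces $W_k$ is denoted by $(\bigoplus_k W_k)_p$. For $p=\infty$ this always means the $c_0$-sum.

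\begin{defn}[\cite{AE,HWW}]
A subspace $Y$ of a Banach space $Z$ is an \emph{$M$-ideal} in $Z$ if $Y^\perp$ is the range of a projection $P$ on $Z^*$ such that $\|f\|=\|Pf\|+\|f-Pf\|$ for all $f\in Z^*$. It is \emph{proximinal} if every point of $Z$ has a nearest point in $Y$.
\end{defn}

Holmes and Kripke \cite{HK} proved that $\cK(H)$ is proximinal in $\cB(H)$ for a Hilbert space $H$, and asked about other spaces. Every $M$-ideal is proximinal \cite[Proposition II.1.1]{HWW}, so the answer is positive whenever $\cK(X)$ is an $M$-ideal in $\cB(X)$. D.~Werner \cite{W94} connected this hypothesis with the basic inequality of Axler, Berg, Jewell and Shields \cite{ABJS}. Jayanarayanan and Siju \cite{JS} studied best approximation from the unit ball of $\cK(X)$ under the same hypothesis. Their paper is our starting point, although none of its results is used below. Our concern is the class of spaces which the hypothesis describes, and this class is closely tied to the following properties.

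\begin{defn}
A Banach space $X$ has the \emph{approximation property} (AP) if its identity operator can be approximated uniformly on compact sets by finite rank operators. If we approximate instead by compact operators, or by compact operators of norm at most one, we obtain the \emph{compact approximation property} (CAP) and the \emph{metric compact approximation property} (MCAP). We say that $X$ has the \emph{commuting MCAP} if some sequence of mutually commuting compact contractions on $X$ converges to the identity in SOT.
\end{defn}

Harmand and Lima \cite{HL} showed that $X$ has the MCAP if $\cK(X)$ is an $M$-ideal in $\cB(X)$. Cho and Johnson \cite{CJ} proved that for a subspace $X$ of $\ell_p$, $1<p<\infty$, the $M$-ideal property is equivalent to the CAP. General characterizations were found by Kalton \cite{Kal} and by Kalton and Werner \cite{KW}. We need the following part of this theory. Part (b) is due to Kalton; see also \cite[Corollary 2.2]{W11}.

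\begin{thm}[{\cite{Kal}, \cite[Section VI.4]{HWW}}]\label{known}
\leavevmode
\begin{enumerate}
\item[(a)] If $1<p\le\infty$ and $W=(\bigoplus_kW_k)_p$ with every $W_k$ finite dimensional, then $\cK(W)$ is an $M$-ideal in $\cB(W)$.
\item[(b)] If $\cK(Z)$ is an $M$-ideal in $\cB(Z)$ and $X$ is a subspace of $Z$ with the MCAP, then $\cK(X)$ is an $M$-ideal in $\cB(X)$.
\end{enumerate}
\end{thm}

All of these results involve compact operators rather than finite rank ones. They leave two questions which, to our knowledge, have remained open. \emph{If $\cK(X)$ is an $M$-ideal in $\cB(X)$, must $X$ have the AP? In particular, does the MCAP imply the AP for subspaces of $\ell_p$ or of $c_0$?} Willis \cite{Wil} proved that the MCAP does not imply the AP for general Banach spaces. His two examples, however, contain $L_1[0,1]$ and $L_p[0,1]$ with $p>2$, respectively. By results of \cite{Kal}, the compact operators on such a space are not an $M$-ideal under any equivalent norm on the space.

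We answer both questions in the negative by means of a factorization theorem.

\begin{defn}
An operator $T\colon U\to Y$ \emph{factors compactly} through $X$ if $T=BA$ for some compact operators $A\colon U\to X$ and $B\colon X\to Y$.
\end{defn}

Johnson \cite{J71} factored approximable operators through $\ell_p$-sums of finite dimensional spaces, and Figiel \cite{Fig} factored arbitrary compact operators through subspaces of such sums. In Section~\ref{sums} we prove that the subspace can always be chosen to have the commuting MCAP (Theorem~\ref{factor}). Thus every compact operator factors compactly through a space $X$ for which $\cK(X)$ is an $M$-ideal in $\cB(X)$. Applying this to a non-approximable operator, we obtain such spaces without the AP inside $c_0$ and inside $\ell_p$ for $1<p<\infty$, $p\ne2$ (Corollary~\ref{noAP}). We also show that no separable space is complementably universal for the separable spaces with the $M$-ideal property.

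The key step is to replace an unbounded sequence of finite rank projections by compact roots of those projections whose norms tend to one. The idea of producing compactness by shifting along a scale of norms comes from Willis \cite{Wil}. Here his translation semigroup is replaced by finite nilpotent shifts in independent variables, which lets us stay inside a sum of finite dimensional spaces. The shifts are made small by a diagonal similarity, in the spirit of Rota \cite{Rota}. An algebraic precursor is the example of Blecher and Read \cite{BR} of an algebra of null sequences which has a contractive approximate identity and in which the finitely supported elements are not dense.

In Section~\ref{general} we transfer the construction to any Banach space $Z$ containing $\ell_p^n$'s uniformly. Szankowski \cite{Sz} proved that such a space has a subspace without the AP when $p\neq2$. We show, under the same assumption, that this subspace can be chosen to have the commuting MCAP (Corollary~\ref{everywhere}). We end with an example of type $2$ and of cotype $2+\varepsilon$ for every $\varepsilon>0$.

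\section{Factorization of compact operators through subspaces of $\ell_p$ and $c_0$}\label{sums}

In this section we prove the factorization theorem and deduce its consequences for $M$-ideals. We begin with two elementary lemmas. The first is a form of Gaussian elimination.

\begin{lem}\label{echelon}
Let $Y_0$ be a vector space of at most countable dimension. Let $\Delta_k$, $k\geq1$, be linear maps of finite rank defined on $Y_0$, with $\bigcap_k\ker\Delta_k=\{0\}$. Then $Y_0$ is the algebraic direct sum of finite dimensional spaces $G_n$, $n\ge1$, possibly zero, such that $\Delta_k$ vanishes on $G_n$ for $k<n$ and $\Delta_n$ is injective on $G_n$.
\end{lem}

\begin{proof}
For $y\ne0$ put $\nu(y)=\min\{k:\Delta_ky\ne0\}$. If $D\subseteq Y_0$ is a finite dimensional subspace, then the decreasing spaces $D\cap\ker\Delta_1\cap\dots\cap\ker\Delta_k$ are eventually zero. Hence $\nu$ is bounded on $D\setminus\{0\}$.

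Let $(v_m)$ be a Hamel basis of $Y_0$. Put $D_0=\{0\}$ and $D_m=\spn\{v_1,\dots,v_m\}$. Choose $y_m\in v_m+D_{m-1}$ with $\nu(y_m)$ as large as possible. Then $(y_m)$ is again a Hamel basis, so $Y_0$ is the direct sum of the spaces
\[
G_n=\spn\{y_m:\nu(y_m)=n\}.
\]
Clearly $\Delta_k$ vanishes on $G_n$ for $k<n$.

Suppose that $0\ne y\in G_n$ and $\Delta_ny=0$. Let $y_m$ be the last basis vector occurring in $y$, and scale $y$ so that its coefficient is $1$. Then $y\in v_m+D_{m-1}$ and $\nu(y)>n=\nu(y_m)$, contrary to the choice of $y_m$. Thus $\Delta_n$ is injective on $G_n$, which is therefore finite dimensional.
\end{proof}

\begin{lem}\label{shift}
Let $1\le p\le\infty$, and let $V(a_1,\dots,a_N)=(a_2,\dots,a_N,0)$ be the shift on $\ell_p^N$. There is a unit vector $u\in\ell_p^N$ with $\|u-Vu\|\le2/N$.
\end{lem}

\begin{proof}
Let $v=(N,N-1,\dots,1)$ and $e=(1,\dots,1)$. Then $v-Vv=e$. The sum of $v$ and its reversal is $(N+1)e$, so $2\|v\|\ge(N+1)\|e\|$. Take $u=v/\|v\|$.
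\end{proof}

For a finite set $\Omega$ and a Banach space $F$, let $\ell_p(\Omega;F)$ be the space of functions $f\colon\Omega\to F$, where $\|f\|$ is the $\ell_p$-norm of $(\|f(t)\|)_{t\in\Omega}$. The next lemma contains the construction. Its detailed estimates will be needed again in Section~\ref{general}.

\begin{lem}\label{main}
Let $1\le p\le\infty$, let $Y$ be a subspace of a Banach space $E$, and let $T\colon U\to Y$ be compact. Let $C$ be the closure of the image under $T$ of the unit ball of $U$. Suppose that $\Delta_k\colon E\to F_k$ are operators into non-zero finite dimensional subspaces $F_k$ of $E$ and that, for some $c>0$,
\begin{equation}\label{expansion}
y=\sum_{k=1}^\infty\Delta_ky\quad\text{and}\quad\|\Delta_ky\|\le c\,8^{-k}\qquad(y\in C,\ k\geq 1).
\end{equation}
Then there are non-empty finite sets $\Omega_k$ for which the following holds. Put $W_k=\ell_p(\Omega_k;F_k)$ and $W=(\bigoplus_kW_k)_p$. Let $\Pi_m$ be the projection of $W$ onto its first $m$ summands, with $\Pi_0=0$. There exist a subspace $X$ of $W$ and operators $A\colon U\to W$, $B\colon W\to E$ and $S_j,R_j\in\cB(W)$, $j\ge1$, such that:
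\begin{enumerate}
\item $A(U)\subseteq X$, $B(X)\subseteq Y$ and $BA=T$.
\item $\|A-\Pi_mA\|\le c\,2^{-m}$ and $\|B-B\Pi_m\|\le2^{-m}$ for all $m\ge0$.
\item $S_j$ is a contraction which leaves every $W_k$ invariant. It is the identity on $W_k$ for $k<j$, and $\lim_k\|S_j|_{W_k}\|=0$.
\item $R_j=R_j\Pi_{j-1}$ and $\|R_j\|\le2^{-j}$.
\item The operators $K_j=S_j+R_j$ leave $X$ invariant. Their restrictions to $X$ commute and converge to the identity in SOT.
\end{enumerate}
In particular, $T$ factors compactly through $X$, and $X$ has the commuting MCAP.
\end{lem}

\begin{proof}
Let $C_0$ be a countable dense subset of $C$, and let $Y_0\subseteq Y$ be its linear span. By \eqref{expansion}, every $y\in Y_0$ satisfies $y=\sum_k\Delta_ky$, and
\[
\|y\|_*=\sum_{k=1}^\infty4^k\|\Delta_ky\|
\]
is a finite-valued norm on $Y_0$. Write $Y_0=\bigoplus_nG_n$ as in Lemma~\ref{echelon}.

\medskip
\noindent{\bf Step 1: The space $X$.}
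The construction depends on positive integers $N_1,N_2,\dots$, which will be chosen in Step 2. Put
\[
\Omega_k=\{1,\dots,N_1\}\times\dots\times\{1,\dots,N_k\},
\]
and let $\Omega_0$ be a single point. Let $u_j\in\ell_p^{N_j}$ be the unit vector from Lemma~\ref{shift}.

For $f\colon\Omega_{k-1}\to E$ and $a\in\ell_p^{N_k}$, let $f\otimes a$ be the function $(t,s)\mapsto a(s)f(t)$ on $\Omega_k$. Then $\|f\otimes a\|=\|f\|\,\|a\|$. For $j\le k$, let $V_j$ be the shift in the $j$th variable of a function on $\Omega_k$:
\[
(V_jf)(t_1,\dots,t_k)=
\begin{cases}
f(t_1,\dots,t_j+1,\dots,t_k)&\text{if }t_j<N_j,\\
0&\text{if }t_j=N_j.
\end{cases}
\]
The $V_j$ are commuting contractions. Operators on $E$ act on $E$-valued functions pointwise, and this action commutes with every $V_j$.

Define the weights
\[
\rho_{jk}=2^{\,k/(2^jN_j)}\quad(j\le k),\qquad
w_k(t_1,\dots,t_k)=\prod_{j=1}^k\rho_{jk}^{\,t_j}.
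\]
For fixed $j$ we have $\rho_{jk}\geq1$ and $\lim_k\rho_{jk}=\infty$. Since $t_j\le N_j$, and since increasing $t_j$ by one multiplies $w_k$ by $\rho_{jk}$,
\begin{equation}\label{weights}
1\le w_k\le2^k\qquad\text{and}\qquad w_kV_jf=\rho_{jk}^{-1}V_j(w_kf)\quad(j\le k).
\end{equation}

Let $\cX$ be the vector space of all sequences $x=(x_n)_{n\geq1}$ of functions $x_n\colon\Omega_n\to G_n$ with only finitely many $x_n$ non-zero. Give it the auxiliary norm $|x|=\sum_n\sum_{t\in\Omega_n}\|x_n(t)\|_*$. For $x\in\cX$ put
\begin{equation}\label{J}
J_kx=\sum_{n=1}^k(\Delta_kx_n)\otimes u_{n+1}\otimes\dots\otimes u_k\in W_k,
\qquad Jx=(2^kw_kJ_kx)_{k\ge1}.
\end{equation}
The term with $n=k$ is simply $\Delta_kx_k$. By \eqref{weights},
\begin{equation}\label{Jbound}
\sum_k\|2^kw_kJ_kx\|\le\sum_k4^k\sum_n\sum_{t\in\Omega_n}\|\Delta_kx_n(t)\|=|x|.
\end{equation}
Thus $J$ maps $\cX$ into $W$. Let $X$ be the closure of $J(\cX)$ in $W$.

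\medskip
\noindent{\bf Step 2: The choice of $N_j$.}
Let $\cX_j=\{x\in\cX:x_n=0\text{ for }n\ge j\}$. If $0\neq x\in\cX_j$ and $n$ is the first index with $x_n\ne0$, then $n<j$ and $J_nx=\Delta_nx_n\ne0$, because $\Delta_n$ is injective on $G_n$. Hence $\Pi_{j-1}J$ is injective on $\cX_j$.

The finite dimensional normed spaces $(\cX_j,|\cdot|)$ and $\Pi_{j-1}W$, and the map $\Pi_{j-1}J$ between them, depend only on $N_1,\dots,N_{j-1}$. We may therefore proceed recursively. Once these integers are fixed, choose a linear left inverse $L_j\colon\Pi_{j-1}W\to\cX_j$ of this map, and a constant $c_j>0$ with $|L_j\xi|\le c_j\|\xi\|$ for all $\xi$. Then choose
\begin{equation}\label{N}
N_j\ge2^{j+1}c_j.
\end{equation}
For $j=1$ both spaces are zero and $L_1=0$.

\medskip
\noindent{\bf Step 3: The operators $K_j$.}
Define $S_j$ and $R_j$ on $W$ by
\[
(S_j\xi)_k=
\begin{cases}
\xi_k&\text{if }k<j,\\
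\rho_{jk}^{-1}V_j\xi_k&\text{if }k\ge j,
\end{cases}
\qquad\qquad R_j=(I-S_j)JL_j\Pi_{j-1}.
\]
Property (3) is immediate. By \eqref{weights},
\begin{equation}\label{SJ}
(S_jJx)_k=2^kw_kV_jJ_kx\qquad(x\in\cX,\ k\ge j).
\end{equation}

Let $x\in\cX_j$. The $k$th coordinate of $(I-S_j)Jx$ is zero for $k<j$, and equals $2^kw_k(I-V_j)J_kx$ for $k\ge j$. In the latter case each non-zero term of the sum in \eqref{J} has $n<j$, so it contains the factor $u_j$. Applying $I-V_j$ replaces this factor by $u_j-Vu_j$. The computation \eqref{Jbound} therefore gives
\[
\|(I-S_j)Jx\|\le\frac2{N_j}|x|\qquad(x\in\cX_j).
\]
By \eqref{N}, $\|R_j\|\le2c_j/N_j\le2^{-j}$. This proves (4).

Define linear maps $\tau_j$ on $\cX$ by $(\tau_jx)_n=x_n$ for $n<j$ and $(\tau_jx)_n=V_jx_n$ for $n\ge j$. We claim that
\begin{equation}\label{intertwine}
K_jJ=J\tau_j.
\end{equation}
It suffices to check this on $\cX_j$ and on the elements $x$ with $x_n=0$ for all $n<j$. If $x\in\cX_j$, then $L_j\Pi_{j-1}Jx=x$, and so
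\[
K_jJx=S_jJx+(I-S_j)Jx=Jx=J\tau_jx.
\]
Now suppose that $x_n=0$ for all $n<j$. Then $J_kx=J_k\tau_jx=0$ for $k<j$, and in particular $R_jJx=0$. For $k\ge j$, formula \eqref{J} gives $V_jJ_kx=J_k\tau_jx$. Hence $S_jJx=J\tau_jx$ by \eqref{SJ}, and the claim follows.

The maps $\tau_j$ commute. By \eqref{intertwine}, the operators $K_j$ leave $X$ invariant and commute on it. For each $x\in\cX$ we have $\tau_jx=x$ for all large $j$. Since $\|K_j\|\le1+2^{-j}$, we obtain (5).

\medskip
\noindent{\bf Step 4: The factorization.}
For $y$ in the linear span of $C$, put
\[
\Lambda y=\bigl(2^kw_k\,((\Delta_ky)\otimes u_1\otimes\dots\otimes u_k)\bigr)_{k\ge1}.
\]
If $y\in C$, the $k$th coordinate has norm at most $c\,2^{-k}$. Hence $\Lambda$ is a linear map into $W$. Its restriction to $C$ is continuous, being the uniform limit of the continuous maps $\Pi_m\Lambda$.

Let $y\in Y_0$, and write $y=\sum_ng_n$ as a finite sum with $g_n\in G_n$. Put $x_n=g_n\otimes u_1\otimes\dots\otimes u_n$. Since $\Delta_kg_n=0$ for $n>k$, we have $Jx=\Lambda y$. Thus $\Lambda(C_0)\subseteq X$, and by continuity $\Lambda(C)\subseteq X$. So $A=\Lambda T$ maps $U$ into $X$ and satisfies $\|A-\Pi_mA\|\le c\,2^{-m}$.

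Let $q$ be the exponent conjugate to $p$. Choose unit vectors $\varphi_j\in\ell_q^{N_j}$ with $\sum_s\varphi_j(s)u_j(s)=1$. For $f\colon\Omega_k\to E$ put
\[
\Phi_kf=\sum_{t\in\Omega_k}\varphi_1(t_1)\cdots\varphi_k(t_k)f(t)\in E.
\]
H\"older's inequality gives $\|\Phi_kf\|\le\|f\|$. Also $\Phi_k(g\otimes u_k)=\Phi_{k-1}g$, where $\Phi_0$ is the identity of $E$. Define
\[
B\xi=\sum_{k=1}^\infty2^{-k}\Phi_k(\xi_k/w_k)\qquad(\xi\in W).
\]
Since $w_k\ge1$, we have $\|B-B\Pi_m\|\le2^{-m}$, which completes (2). For $y\in C$ we have $B\Lambda y=\sum_k\Delta_ky=y$, so $BA=T$. Finally, let $x\in\cX$. Since $\Phi_nx_n\in G_n$,
\[
BJx=\sum_n\sum_{k\ge n}\Delta_k\Phi_nx_n=\sum_n\sum_{k\geq1}\Delta_k\Phi_nx_n=\sum_n\Phi_nx_n\in Y,
\]
where the sums over $n$ are finite. As $Y$ is closed, $B(X)\subseteq Y$. This proves (1).

By (2), the operators $A\colon U\to X$ and $B|_X\colon X\to Y$ are compact. By (3) and (4), every $K_j$ is compact. The operators $(1+2^{-j})^{-1}K_j|_X$ show that $X$ has the commuting MCAP.
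\end{proof}

We can now prove the factorization theorem.

\begin{thm}\label{factor}
Let $T\colon U\to Y$ be a compact operator between Banach spaces. Then $T$ factors compactly through a space $X$ with the commuting MCAP, and $X$ can be chosen in any one of the following ways.
\begin{enumerate}
\item[(a)] $X$ is a subspace of $c_0$.
\item[(b)] $X$ is separable and reflexive.
\item[(c)] $X$ is a subspace of $\ell_p$, provided that $1\le p<\infty$ and $Y$ is a subspace of $\ell_p$.
\item[(d)] $X$ is a subspace of an $\ell_p$-sum of finite dimensional subspaces of $E$, provided that $1\le p\le\infty$ and $E$ is a space with the AP containing $Y$.
\end{enumerate}
Moreover, $\cK(X)$ is an $M$-ideal in $\cB(X)$ in cases {\rm(a)} and {\rm(b)}, and in cases {\rm(c)} and {\rm(d)} when $p>1$.
\end{thm}

\begin{proof}
Let $C$ be as in Lemma~\ref{main}. We start with (d). Choose finite rank operators $P_k$ on $E$ such that
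\begin{equation}\label{Pk}
\|y-P_ky\|\le8^{-k}\qquad(y\in C,\ k\geq1).
\end{equation}
Put $P_0=0$ and $\Delta_k=P_k-P_{k-1}$. Let $F_k$ be a non-zero finite dimensional subspace of $E$ containing the range of $\Delta_k$. Then \eqref{expansion} holds for some $c$, and Lemma~\ref{main} gives (d).

For (c), take $E=\ell_p$. Let the $P_k$ be basis projections of increasing positive rank satisfying \eqref{Pk}, and put $F_k=P_kE$. Each $W_k$ is then a finite dimensional $\ell_p$-space, so $W$ is isometric to $\ell_p$.

For (a), embed $Y$ isometrically in $E=\ell_\infty(\Gamma)$ for some non-empty set $\Gamma$. Given a finite partition of $\Gamma$, evaluation at one point of each cell defines a norm one projection onto the functions which are constant on the cells. Simple functions are dense in $E$ and $C$ is compact. Hence there are successively finer partitions whose projections $P_k$ satisfy \eqref{Pk}. The space $F_k=P_kE$ contains the range of $P_k-P_{k-1}$ and is a finite dimensional $\ell_\infty$-space. Applying Lemma~\ref{main} with $p=\infty$, we obtain a space $W$ isometric to $c_0$. Applying it with the same $F_k$ and with $p=2$, we obtain a separable reflexive space $W$, which proves (b).

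The last assertion follows from Theorem~\ref{known}.
\end{proof}

To answer the questions of the introduction, we use two classical facts. By a theorem of Grothendieck, a Banach space $Y$ has the AP if and only if every compact operator from a Banach space into $Y$ is approximable \cite[Theorem 1.e.4]{LT1}. By the work of Enflo, Davie, Figiel and Szankowski, $c_0$ and $\ell_p$ for $1\le p<\infty$, $p\ne2$, have subspaces without the AP; see \cite[Theorem 2.d.6]{LT1} and \cite{Sz}.

\begin{cor}\label{noAP}
Let $Z$ be $c_0$ or $\ell_p$ with $1\le p<\infty$, $p\ne2$. Then $Z$ has a subspace $X$ which has the commuting MCAP and fails the AP. If $Z\ne\ell_1$, then $\cK(X)$ is an $M$-ideal in $\cB(X)$.
\end{cor}

\begin{proof}
Choose a subspace $Y$ of $Z$ without the AP, and a compact operator $T\colon U\to Y$ which is not approximable. Let $T=BA$ be the compact factorization through a subspace $X$ of $Z$ given by Theorem~\ref{factor}(a) or (c). If $X$ had the AP, then $A\colon U\to X$ would be approximable, and so would $T\colon U\to Y$. Hence $X$ fails the AP.
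\end{proof}

\begin{rmk}
Let $X$ be as in Corollary~\ref{noAP}, with $Z\ne\ell_1$. Every operator on $X$ has a best compact approximation. Nevertheless the finite rank operators are not dense in $\cK(X)$, since otherwise the MCAP would give the AP. So the essential norm on $\cB(X)$ is not even equivalent to the distance from the finite rank operators.
\end{rmk}

\begin{rmk}
Since $V_j^{N_j}=0$, identity \eqref{intertwine} shows that $(K_j|_X)^{N_j}$ is a projection onto the finite dimensional space $J(\cX_j)$. These spaces increase and have dense union in $X$. When $X$ fails the AP, the norms of these projections must therefore tend to infinity, while their roots $K_j|_X$ have norm at most $1+2^{-j}$.
\end{rmk}

There is a separable Banach space containing a complemented copy of every separable space with the bounded approximation property \cite{Kad}, and hence of every separable reflexive space with the AP. Theorem~\ref{factor} shows that there are too many spaces with the $M$-ideal property for an analogous result to hold.

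\begin{cor}
No separable Banach space contains a complemented isomorphic copy of every separable reflexive space $X$ for which $\cK(X)$ is an $M$-ideal in $\cB(X)$. The same holds with subspaces of $c_0$ in place of separable reflexive spaces.
\end{cor}

\begin{proof}
By Theorem~\ref{factor}, every compact operator between Banach spaces would factor through such a space. Johnson and Szankowski \cite[Theorem B]{JSz} proved that no separable Banach space has this property.
\end{proof}

\section{The compact approximation property in subspaces of general Banach spaces}\label{general}

In this section we show that finite dimensional copies of $\ell_p$ are enough to carry the construction. Recall that a Banach space $Z$ \emph{contains $\ell_p^n$'s uniformly}, where $1\le p\le\infty$, if there is $\lambda\ge1$ such that for every $n$ there are $v_1,\dots,v_n\in Z$ with
\begin{equation}\label{lambda}
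\|a\|_p\le\Bigl\|\sum_ia_iv_i\Bigr\|\le\lambda\|a\|_p\qquad\text{for all scalar families }a=(a_i).
\end{equation}

We first average the operators $K_j$ so that they become close to diagonal operators.

\begin{lem}\label{average}
In the situation of Lemma~\ref{main}, let $i\in\mathbb N$ and $\varepsilon>0$. There are $\widetilde K\in\conv\{K_j:j\geq1\}$ and $D\in\conv\{\Pi_m:m\ge i\}$ such that $H=\widetilde K-D$ satisfies
\[
\|H\|\le\varepsilon\qquad\text{and}\qquad\lim_m\|H-\Pi_mH\Pi_m\|=0.
\]
\end{lem}

\begin{proof}
Fix an integer $r\ge3/\varepsilon$. Choose $i<j_1<\dots<j_r$ such that $2^{-j_1}\le1/r$ and
\[
\|S_{j_l}|_{W_k}\|\le1/r\qquad(l<r,\ k\ge j_{l+1}).
\]
Put $\widetilde K=\frac1r\sum_lK_{j_l}$ and $D=\frac1r\sum_l\Pi_{j_l-1}$.

The operator $S_{j_l}-\Pi_{j_l-1}$ vanishes on $W_k$ for $k<j_l$, and agrees with $S_{j_l}$ on the other summands. On any fixed $W_k$, these $r$ operators are therefore contractions, and at most one of them has norm greater than $1/r$. They leave every summand invariant, so their average has norm at most $2/r$ on $W$. Since $\|R_{j_l}\|\le1/r$, we get $\|H\|\le3/r\le\varepsilon$.

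The limit relation holds for each of the operators $S_j$, $R_j$ and $\Pi_l$, by (3) and (4) of Lemma~\ref{main}. Hence it holds for $H$.
\end{proof}

The next lemma is a variant of Mazur's construction of basic sequences; compare \cite[Section 1.a]{LT1}.

\begin{lem}\label{basic}
Suppose that $Z$ contains $\ell_p^n$'s uniformly with constant $\lambda$. Let $I_1<I_2<\cdots$ be a partition of $\mathbb N$ into finite intervals. Then $Z$ contains a basic sequence $(z_n)$ such that each family $(z_n)_{n\in I_s}$ satisfies \eqref{lambda}, and the norms of the basis projections are at most $2$ and tend to $1$.
\end{lem}

\begin{proof}
Choose $\varepsilon_n>0$ with $\prod_{n\geq1}(1+\varepsilon_n)\le2$. By the volume estimate for nets and the Hahn--Banach theorem, there is an integer $r_n$ with the following property. For every $n$-dimensional subspace $G$ of $Z$ there are $r_n$ norm one functionals $f$ on $Z$ such that
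\[
\|g\|\le(1+\varepsilon_n)\max_f|f(g)|\qquad(g\in G).
\]
Put $r_0=0$.

For each $s$, choose a family of $\sum_{n\in I_s}(r_{n-1}+1)$ vectors in $Z$ satisfying \eqref{lambda}. Divide it into disjoint groups indexed by $n\in I_s$, the $n$th group having $r_{n-1}+1$ members. Recursively, let $z_n$ be a linear combination of the $n$th group which is annihilated by the $r_{n-1}$ functionals attached to $\spn\{z_1,\dots,z_{n-1}\}$, and whose coefficient vector has $\ell_p$-norm one. A dimension count shows that this is possible.

The groups are disjoint, so $(z_n)_{n\in I_s}$ satisfies \eqref{lambda}. Moreover, $\|g\|\le(1+\varepsilon_n)\|g+az_{n+1}\|$ for all $g\in\spn\{z_1,\dots,z_n\}$ and all scalars $a$. Thus $(z_n)$ is basic, and its $n$th basis projection has norm at most $\prod_{m\ge n}(1+\varepsilon_m)$.
\end{proof}

We now come to the main result of this section.

\begin{thm}\label{transfer}
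Let $1\le p\le\infty$, and let $Z$ contain $\ell_p^n$'s uniformly. Let $Y$ be a subspace of $\ell_p$ if $p<\infty$, and any Banach space if $p=\infty$. Then every compact operator $T\colon U\to Y$ factors compactly through a subspace of $Z$ with the commuting MCAP.
\end{thm}

\begin{proof}
Apply Lemma~\ref{main} as in the proof of Theorem~\ref{factor}(c) or (a). We identify $W$ with $\ell_p$ or $c_0$ so that the summands $W_k$ are spanned by consecutive blocks of unit vectors. Each $\Pi_m$ is then a basis projection of rank at least $m$.

For each $i\geq1$, apply Lemma~\ref{average} with $\varepsilon=8^{-i}$ to obtain $\widetilde K_i=D_i+H_i$. The operators $\widetilde K_i$ leave $X$ invariant and commute on it. Choose $0=m_0<m_1<\cdots$ such that
\[
\|H_i-\Pi_{m_s}H_i\Pi_{m_s}\|\le8^{-s-1}\qquad(1\le i\le s).
\]
For $s\geq1$ put $Q_s=\Pi_{m_s}-\Pi_{m_{s-1}}$. This is the coordinate projection onto a finite interval $I_s$. We claim that
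\begin{equation}\label{blocks}
\|Q_aH_iQ_b\|\le8^{-\max\{a,b,i\}}\le2^{-a-b-i}\qquad(a,b,i\geq1).
\end{equation}
If $\max\{a,b\}\le i$, this follows from $\|H_i\|\le8^{-i}$. Otherwise put $s=\max\{a,b\}-1\ge i$. Then $Q_a\Pi_{m_s}H_i\Pi_{m_s}Q_b=0$, and the claim follows from the choice of $m_s$. Also, by Lemma~\ref{main}(2),
\begin{equation}\label{ABblocks}
\sum_a\|Q_aA\|\le c\sum_a2^{-m_{a-1}}<\infty,\qquad
\sum_b\|BQ_b\|\le\sum_b2^{-m_{b-1}}<\infty.
\end{equation}

Let $(z_n)$ be given by Lemma~\ref{basic} for the intervals $I_s$. Let $W'$ be the space of scalar sequences $\xi$ for which $\sum_n\xi(n)z_n$ converges, with the norm $\|\xi\|'=\|\sum_n\xi(n)z_n\|$. It is isometric to a subspace of $Z$. Unprimed norms continue to refer to $W$. For $\xi\in W'$,
\begin{equation}\label{compare}
\|Q_s\xi\|\le\|Q_s\xi\|'\le\lambda\|Q_s\xi\|\qquad\text{and}\qquad\|Q_s\xi\|'\le4\|\xi\|'.
\end{equation}
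Let $W^\circ$ be the vector space of scalar sequences with $\sum_s\|Q_s\xi\|<\infty$. Then $W^\circ\subseteq W\cap W'$. Define $X'$ to be the closure of $X\cap W^\circ$ in $W'$.

We first show that $X'$ has the commuting MCAP. By \eqref{blocks} and \eqref{compare}, the finite rank operator $Q_aH_iQ_b$ has norm at most $4\lambda2^{-a-b-i}$ on $W'$. Hence
\[
H_i'=\sum_{a,b}Q_aH_iQ_b
\]
is a compact operator on $W'$ of norm at most $4\lambda2^{-i}$. For $\xi\in W^\circ$, the series $\sum_{a,b}Q_aH_iQ_b\xi$ converges absolutely in both norms, and its sum in $W$ is $H_i\xi$. Comparing coordinates gives $H_i'\xi=H_i\xi$. By \eqref{blocks}, this vector belongs to $W^\circ$.

The operator $D_i$ acts on $W'$ as a convex combination of basis projections of rank at least $i$. So $D_i\to I$ in SOT on $W'$, and $\limsup_i\|D_i\|'\le1$. Consequently the compact operators $K_i'=D_i+H_i'$ on $W'$ converge to $I$ in SOT, and $\limsup_i\|K_i'\|'\le1$. They map $W^\circ$ into itself and agree there with the $\widetilde K_i$. Hence they leave $X\cap W^\circ$ invariant and commute on it. By continuity the same is true for $X'$. Dividing $K_i'|_{X'}$ by $\max\{1,\|K_i'\|'\}$, we see that $X'$ has the commuting MCAP.

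It remains to factor $T$. By \eqref{ABblocks}, $A(U)\subseteq X\cap W^\circ$. By \eqref{ABblocks} and \eqref{compare}, the series $\sum_aQ_aA$ converges absolutely in the norm of operators from $U$ to $W'$. Thus $A$ is compact as an operator into $X'$. Similarly, $B'=\sum_bBQ_b$ is a compact operator from $W'$ to $E$, and it agrees with $B$ on $W^\circ$. Hence $B'(X\cap W^\circ)\subseteq Y$, and so $B'(X')\subseteq Y$. Finally, $B'A=BA=T$.
\end{proof}

\begin{cor}\label{everywhere}
Let $Z$ be a Banach space which contains $\ell_p^n$'s uniformly for some $p\in[1,\infty]$, $p\ne2$. Then $Z$ has a subspace $X$ which has the commuting MCAP and fails the AP. If $\cK(Z)$ is an $M$-ideal in $\cB(Z)$, then $\cK(X)$ is an $M$-ideal in $\cB(X)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{transfer} to a non-approximable compact operator into a subspace of $\ell_p$, or of $c_0$ if $p=\infty$. As in Corollary~\ref{noAP}, the resulting subspace of $Z$ fails the AP. The last assertion is Theorem~\ref{known}(b).
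\end{proof}

\begin{rmk}
By the Maurey--Pisier theorem \cite{MP}, Corollary~\ref{everywhere} applies to every Banach space except those which have type $r$ for all $1\le r<2$ and cotype $s$ for all $s>2$. Its hypothesis cannot be weakened to the assumption that $Z$ is not isomorphic to a Hilbert space, because Johnson \cite{J80} constructed such spaces all of whose subspaces have the AP.
\end{rmk}

We close by showing that examples also occur among the spaces which Corollary~\ref{everywhere} leaves out.

\begin{eg}
There is a separable reflexive space $X$, of type $2$ and of cotype $2+\varepsilon$ for every $\varepsilon>0$, such that $\cK(X)$ is an $M$-ideal in $\cB(X)$ and $X$ fails the AP.
\end{eg}

\begin{proof}
There are exponents $p_n\downarrow2$ and integers $k_n$ such that $E=(\bigoplus_n\ell_{p_n}^{k_n})_2$ has a subspace $Y$ without the AP; see \cite{CGJ}. The space $E$ has a basis. Apply Theorem~\ref{factor}(d), with $p=2$, to a non-approximable compact operator into $Y$. We obtain a subspace $X$ of $\ell_2(E)$ which fails the AP and for which $\cK(X)$ is an $M$-ideal in $\cB(X)$.

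For each $\varepsilon>0$, the space $\ell_2(E)$ is the direct sum of a space isomorphic to a Hilbert space and an $\ell_2$-sum of spaces $\ell_r^k$ with $2\le r\le2+\varepsilon$. It therefore has type $2$ and cotype $2+\varepsilon$, and so does $X$.
\end{proof}

\end{document}
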